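\documentclass[11pt]{amsart}
\usepackage{amsfonts,mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[twoside=false]{geometry}

\title{Logarithmic derivatives, discriminants, and resolving the quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Aff}{Aff}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{question*}{Question}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Huxford and Schillewaert's classification of the holomorphic maps $\Conf_n\C\to\Conf_m\C$ for $n\geq3$ and $m\in\{3,4\}$. It uses neither braid groups nor Teichm\"uller theory. Picard's theorems show that a logarithmic derivative turns such a map into a polynomial map of small degree. A comparison of discriminants then gives $(n-3)(n-4)\leq0$, and the exceptional maps arise in the case of equality.
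\end{abstract}

\maketitle

\section{Introduction}

Let $\PConf_n\C$ be the complement in $\C^n$ of the hyperplanes $x_i=x_j$, and let
\[
  \Conf_n\C\coloneqq(\PConf_n\C)/S_n.
\]
A point of this complex manifold is a set of $n$ complex numbers, which we identify with the monic square-free polynomial having those roots.

\begin{question*}
  In which ways can three or four distinct points of $\C$ depend holomorphically on a point of $\Conf_n\C$?
\end{question*}

Huxford and Schillewaert answered this in \cite{HS23}, and our purpose is to give a simpler proof of their answer. Its statement needs four definitions, the first two of which follow Chen and Salter \cite{CS23}. Let $\Aff$ be the group of maps $z\mapsto\alpha z+\beta$ with $\alpha\in\C^*$ and $\beta\in\C$.

\begin{definition}[\textbf{Affine twist}]
  Given holomorphic maps $f\colon\Conf_n\C\to\Conf_m\C$ and $A\colon\Conf_n\C\to\Aff$, the map $x\mapsto A(x)\cdot f(x)$ is called an \emph{affine twist} of $f$, and is said to be \emph{affine equivalent} to $f$.
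\end{definition}

\begin{definition}[\textbf{Root map}]
  Fix a non-empty finite set $T\subset\C^*$, an integer $\ell\geq1$, and a holomorphic function $v\colon\Conf_n\C\to\C^*$. The map that sends $x$ to the set of all $\ell$th roots of the points of $v(x)T$ is a \emph{root map}. So is the map that sends $x$ to this set with $0$ adjoined.
\end{definition}

\begin{definition}[\textbf{Resolving the quartic}]
  Ferrari's map $R\colon\Conf_4\C\to\Conf_3\C$ sends $\{x_1,x_2,x_3,x_4\}$ to $\{e_1,e_2,e_3\}$, where
  \[
    e_1\coloneqq x_1x_4+x_2x_3,\qquad e_2\coloneqq x_1x_3+x_2x_4,\qquad e_3\coloneqq x_1x_2+x_3x_4.
  \]
\end{definition}

\begin{definition}[\textbf{Points of order three}]
  The map $\Psi_3\colon\Conf_3\C\to\Conf_4\C$ sends a cubic $h$ to the set of $z$-coordinates of the points of order $3$ on the elliptic curve $y^2=h(z)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{HS23}}]
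  \label{thm:main}
  Let $n\geq3$ and $m\in\{3,4\}$. Each holomorphic map $\Conf_n\C\to\Conf_m\C$ is affine equivalent to one of the following:
  \begin{itemize}
  \item a root map,
  \item the identity, with $n=m$,
  \item $R$, with $(n,m)=(4,3)$,
  \item $\Psi_3$, with $(n,m)=(3,4)$,
  \item $\Psi_3\circ R$, with $(n,m)=(4,4)$.
  \end{itemize}
\end{theorem}

For $n\geq5$, the maps $\Conf_n\C\to\Conf_m\C$ were classified by Lin when $m\leq n$ \cite{Lin04}, by Chen and Salter when $m\leq2n$ \cite{CS23}, and recently by De Pool, Huxford, Minahan, and Schillewaert for all $m$ \cite{DHMS26}. The last of these settles a conjecture of Farb \cite[Conjecture 2.1]{Far23} for $n\neq4$. All three go through the induced homomorphism of braid groups.

So does \cite{HS23}, which is the only earlier proof we know for $n\in\{3,4\}$. There the homomorphisms are sorted using Nielsen--Thurston theory, the classification of endomorphisms of $B_4$, and a partly computer-checked solution of an equation in a free group. Theorems of Royden, Bers, Daskalopoulos--Wentworth, and Imayoshi--Shiga then lead back to holomorphic maps. That route also yields results on braid groups and on families of elliptic curves, which we do not address.

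Our proof differentiates the map instead. Suppose that $m=3$ and $f=\{y_1,y_2,y_3\}$. The tangent bundle of $\Conf_n\C$ has a standard frame of polynomial vector fields $D_r$, of degrees $r\leq n-2$. For each of them there is a single function $\theta$ such that
\[
  D_r\log\frac{y_i-y_j}{y_k-y_j}=\theta\cdot(y_i-y_k)\qquad\text{for all distinct }i,j,k.
\]
The left side is homogeneous of degree $r$, and stays bounded when two of the $n$ points collide. Hence the centered cubic of $\theta f$ has polynomial coefficients, and its discriminant has degree $6r$. If $\theta\not\equiv0$, then this is a non-zero multiple of the discriminant of the $n$ points, so
\[
  n(n-1)\leq6(n-2),\qquad\text{that is,}\qquad(n-3)(n-4)\leq0.
\]
For $n\in\{3,4\}$ equality holds, and this determines $f$. The case $m=4$ follows from the same construction and one parity argument.

Several ingredients are borrowed. Lin \cite{Lin04} studied these maps through holomorphic functions omitting $0$ and $1$, and observed that they carry $\Aff$-orbits into $\Aff$-orbits. Lemma~\ref{lem:root} is due to Chen and Salter \cite[\S3.3]{CS23}. The $D_r$ are the usual logarithmic vector fields of the discriminant \cite{Sai80}. The degree count is modelled on Davenport's inequality for the difference of a cube and a square \cite{Dav65}, and on the proof of the Mason--Stothers theorem by logarithmic derivatives \cite{Sto81,Mas84}. We quote no results from these papers. Apart from textbook formulas for cubics and quartics, we use only two pairs of classical theorems.
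\begin{itemize}
\item \emph{Picard's theorems.} A holomorphic function omitting $0$ and $1$ is constant if its domain is $\C^k$, and is meromorphic at the puncture if its domain is a punctured disk.
\item \emph{Riemann's extension theorems.} A holomorphic function extends across a hypersurface near which it is locally bounded, and across any analytic set of codimension at least two.
\end{itemize}

\subsection{Structure of the paper}

In \S\ref{sec:prelim} we fix notation and dispose of root maps. In \S\ref{sec:log} we construct $\theta$ and compare discriminants. We apply this to $m=3$ in \S\ref{sec:three}, and to $m=4$ in \S\ref{sec:four}, where we finish the proof of Theorem~\ref{thm:main}.

\section{Polynomials, vector fields, and shapes}\label{sec:prelim}

This section collects the formulas we need. Throughout the paper $n\geq3$, $m\in\{3,4\}$, and $f\colon\Conf_n\C\to\Conf_m\C$ is holomorphic. We regard functions on $\Conf_n\C$ as symmetric functions on $\PConf_n\C$, and write $\phi(f)$ for $\phi\circ f$.

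\subsection{Cubics and quartics}

Let $\bar x$ be the mean of $x_1,\ldots,x_n$, and let $w_i\coloneqq x_i-\bar x$. Denote by $\A_n$ the graded ring of polynomials in $x_1,\ldots,x_n$ that are symmetric and invariant under translation. It is freely generated by the coefficients of $z^{n-2},\ldots,z^0$ in the \emph{centered polynomial} $\prod_i(z-w_i)$. These coefficients determine $x$ up to translation.

The discriminant $\Delta_n\coloneqq\prod_{i<j}(x_i-x_j)^2\in\A_n$ has degree $n(n-1)$. It divides every symmetric polynomial that vanishes on the hyperplane $x_1=x_2$. Indeed, such a polynomial is divisible by $\prod_{i<j}(x_i-x_j)$, and the quotient is alternating.

For $n=3$ and $n=4$ we write the centered polynomial as
\[
  z^3+pz+q\qquad\text{and}\qquad z^4+az^2+bz+c
\]
respectively. The differences of the points of $R(x)$ are
\begin{equation}
  \label{eq:differences}
  \begin{gathered}
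    e_1-e_2=(x_1-x_2)(x_4-x_3),\qquad e_1-e_3=(x_1-x_3)(x_4-x_2),\\
    e_2-e_3=(x_1-x_4)(x_3-x_2).
  \end{gathered}
\end{equation}
So $p(R)$ and $q(R)$ lie in $\A_4$, with degrees $4$ and $6$. We denote them again by $p$ and $q$. Since $\Delta_3(R)=\Delta_4$, the formula $\Delta_n=-4p^3-27q^2$ holds for both $n=3$ and $n=4$.

The image of $z^4+az^2+bz+c$ under $R$ is the resolvent cubic $z^3-az^2-4cz+4ac-b^2$. Centering it gives
\begin{equation}
  \label{eq:pq}
  p=-\tfrac13a^2-4c,\qquad q=-\tfrac2{27}a^3+\tfrac83ac-b^2,
\end{equation}
and eliminating $c$ gives
\begin{equation}
  \label{eq:syzygy}
  -b^2=q+\tfrac23ap+\tfrac8{27}a^3.
\end{equation}
The homogeneous parts of $\A_4$ of degrees $2$, $3$, $4$, and $6$ thus have bases $\{a\}$, $\{b\}$, $\{p,a^2\}$, and $\{q,ap,a^3\}$.

The map $\Psi_3$ commutes with $\Aff$, because an affine change of $z$ lifts to an isomorphism of elliptic curves. It is given by the $3$-division polynomial \cite[Exercise 3.7]{Sil09}:
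\begin{equation}
  \label{eq:psi}
  \Psi_3(z^3+Pz+Q)=z^4+2Pz^2+4Qz-\tfrac13P^2.
\end{equation}

\subsection{Vector fields}

For $-1\leq r\leq n-2$, let
\[
  D_r\coloneqq\sum_{i=1}^nw_i^{r+1}\frac{\partial}{\partial x_i}.
\]
These fields are symmetric, so they descend to $\Conf_n\C$. By the Vandermonde determinant they span every tangent space. The integral curves of $D_{-1}$ and $D_0$ lie in $\Aff$-orbits.

Suppose that $n=4$. Since $D_1\log(x_i-x_j)=w_i+w_j$, the field $D_1$ annihilates the products in \eqref{eq:differences}. Also $a=-\frac12\sum w_i^2$, $b=-\frac13\sum w_i^3$, $\sum w_i^4=2a^2-4c$, and $D_1w_i=w_i^2+\frac12a$. Therefore
\begin{equation}
  \label{eq:D1}
  D_1p=D_1q=D_1\Delta_4=0,\qquad D_1a=3b,\qquad D_1b=4c-a^2.
\end{equation}

\subsection{Shapes}

\begin{definition}[\textbf{Shape and ratios}]
  The \emph{shape} of a configuration is its $\Aff$-orbit. Locally $f=\{y_1,\ldots,y_m\}$ for holomorphic functions $y_i$, and the \emph{ratios} of $f$ are the locally defined functions
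  \[
    \lambda_{ijk}\coloneqq\frac{y_i-y_j}{y_k-y_j},\qquad i,j,k\text{ distinct}.
  \]
  A vector field $D$ \emph{preserves the shape of $f$} if the shape of $f(x)$ is constant along each integral curve of $D$.
\end{definition}

Ratios omit the values $0$ and $1$. They determine the shape of $f(x)$, and the shape determines them up to finitely many choices. So $f$ has constant shape if and only if its ratios are locally constant, and $D$ preserves the shape of $f$ if and only if $D$ annihilates every ratio. For example, $D_1$ preserves the shape of $R$.

\begin{lemma}
  \label{lem:root}
  If $f$ has constant shape, then it is affine equivalent to a root map.
\end{lemma}

\begin{proof}
  Twist by a translation so that each $f(x)$ has mean zero. Then $f(x)=\mu S$ for a fixed set $S$ of mean zero, with $\mu\in\C^*$ depending on $x$. As the ratios are locally constant, $\mu$ can locally be chosen holomorphic. The stabilizer of $S$ in $\C^*$ is the group of $\ell$th roots of unity for some $\ell$, so $v\coloneqq\mu^\ell$ is a well-defined holomorphic function. Thus $f$ is a root map with $T=\{s^\ell: s\in S,\ s\neq0\}$.
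\end{proof}

\section{Logarithmic derivatives}\label{sec:log}

The following theorem is the main step of the proof, and occupies this section.

\begin{theorem}
  \label{thm:key}
  Let $1\leq r\leq n-2$, and suppose that $D_r$ does not preserve the shape of $f$. If $m=4$, suppose also that $D_r$ preserves the shape of $R\circ f$. Then there is a holomorphic function $\theta\not\equiv0$ on $\Conf_n\C$ with the following properties.
  \begin{enumerate}[label=(\roman*)]
  \item If $\phi\in\A_m$ is homogeneous of degree $d$, then $\theta^d\phi(f)$ lies in $\A_n$ and is homogeneous of degree $dr$.
  \item The polynomial $G\coloneqq\theta^{m(m-1)}\Delta_m(f)$ is divisible by $\Delta_n$. Hence $n(n-1)\leq m(m-1)r$.
  \item If equality holds in (ii), then $g\coloneqq\theta f$ is an affine twist of $f$, and $\Delta_m(g)=\kappa\Delta_n$ for a constant $\kappa\neq0$.
  \end{enumerate}
\end{theorem}

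\subsection{Consequences of Picard's theorems}

\begin{lemma}
  \label{lem:little}
  The shape of $f(x)$ depends only on the shape of $x$. If $f$ has non-constant shape, then some $D_r$ with $1\leq r\leq n-2$ does not preserve it.
\end{lemma}

\begin{proof}
  Fix $x$ and pull $f$ back along the map $\C^2\to\Conf_n\C$ given by $(s,t)\mapsto e^sx+t$. Since $\C^2$ is simply connected, the ratios become entire functions. They omit $0$ and $1$, so they are constant. This proves the first claim. It follows that $D_{-1}$ and $D_0$ annihilate the ratios, and the second claim holds because the $D_r$ span every tangent space.
\end{proof}

Call a point of $\C^n$ a \emph{simple collision} if it lies on exactly one of the hyperplanes $x_i=x_j$.

\begin{lemma}
  \label{lem:great}
  For each $r$, the functions $D_r\log\lambda_{ijk}$ are bounded near any simple collision.
\end{lemma}

\begin{proof}
  Say that the collision lies on $x_1=x_2$. Use the coordinates $t=x_1-x_2$ and $s=(x_2,\ldots,x_n)$ on a small polydisk about it. A loop around $t=0$ permutes the $y_i$, with order dividing $12$. After the substitution $t=\tau^{12}$, each ratio $\lambda$ is therefore a single-valued function of $(\tau,s)$ for $\tau\neq0$.

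  For fixed $s$, Picard's theorem shows that $\lambda$ is meromorphic at $\tau=0$. Its order $\nu$ there is a winding number, so it does not depend on $s$. Hence $\lambda=\tau^\nu U$, where for each $s$ the function $U$ is holomorphic and non-zero at $\tau=0$. By Cauchy's integral formula in $\tau$, it is holomorphic in $(\tau,s)$ jointly.

  The polynomial $D_rt=w_1^{r+1}-w_2^{r+1}$ is divisible by $t$. So $D_r\tau/\tau=D_rt/(12t)$ is holomorphic across $\tau=0$, and $D_r$ is a holomorphic vector field in the coordinates $(\tau,s)$. Thus $D_r\log\lambda=\nu D_r\tau/\tau+D_rU/U$ is holomorphic across $\tau=0$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}
  Write $D=D_r$. Expanding the logarithmic derivative gives
  \[
    \theta_{ijk}\coloneqq\frac{D\log\lambda_{ijk}}{y_i-y_k}
    =\frac{Dy_i}{(y_i-y_j)(y_i-y_k)}+\frac{Dy_j}{(y_j-y_i)(y_j-y_k)}+\frac{Dy_k}{(y_k-y_i)(y_k-y_j)},
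  \]
  which is symmetric in $i,j,k$. If $m=4$ and $l$ is the fourth index, then $\lambda_{ijk}/\lambda_{ilk}$ is a ratio of $R\circ f$ by \eqref{eq:differences}. It is annihilated by $D$, so $\theta_{ijk}=\theta_{ilk}$. For either value of $m$, then, all the $\theta_{ijk}$ coincide. They define a holomorphic function $\theta$ on $\Conf_n\C$ satisfying
  \begin{equation}
    \label{eq:theta}
    \theta\cdot(y_i-y_k)=D\log\lambda_{ijk}.
  \end{equation}
  Since $D$ does not annihilate every ratio, $\theta\not\equiv0$.

  (i) As $\phi$ is invariant under translation, $F\coloneqq\theta^d\phi(f)$ is a homogeneous polynomial of degree $d$ in the quantities \eqref{eq:theta}. By Lemma~\ref{lem:great} it is bounded near simple collisions. The other collisions have codimension two, so $F$ extends holomorphically to $\C^n$.

  For $(\alpha,\beta)$ near $(1,0)$, each ratio satisfies $\lambda(\alpha x+\beta)=\lambda(x)$ by Lemma~\ref{lem:little}, and therefore $(D\lambda)(\alpha x+\beta)=\alpha^r(D\lambda)(x)$. Hence
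  \[
    F(\alpha x+\beta)=\alpha^{dr}F(x),
  \]
  and this persists for all $\alpha,\beta$ by the identity theorem. An entire function with this property is a translation-invariant homogeneous polynomial of degree $dr$. It is symmetric by construction.

  (ii) Suppose that $\Delta_n$ does not divide $G$. Then $G$ vanishes identically on none of the hyperplanes $x_i=x_j$. Near a simple collision at which $G\neq0$, the quantities \eqref{eq:theta} are bounded, and their product over all ordered pairs $(i,k)$ is $\pm G$. So they are also bounded away from zero, and their quotients $\lambda_{ijk}$ are bounded.

  The collisions we have left out have codimension at least two. Hence the elementary symmetric functions of all the $\lambda_{ijk}$ extend holomorphically to $\C^n$. They are invariant under scaling by Lemma~\ref{lem:little}, so they are constant. The ratios are then locally constant, contrary to hypothesis. Thus $\Delta_n$ divides $G$, which is non-zero of degree $m(m-1)r$ by (i).

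  (iii) If the degrees are equal, then $G=\kappa\Delta_n$. This has no zeros on $\Conf_n\C$, so neither does $\theta$. Hence $g=\theta f$ is an affine twist of $f$, and $\Delta_m(g)=G$.
\end{proof}

\section{Maps $\Conf_n\C\to\Conf_3\C$}\label{sec:three}

We now deduce the classification for $m=3$.

\begin{theorem}
  \label{thm:three}
  Suppose that $f\colon\Conf_n\C\to\Conf_3\C$ has non-constant shape. Then either $n=3$ and $f$ is affine equivalent to the identity, or $n=4$ and $f$ is affine equivalent to $R$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:little}, some $D_r$ with $1\leq r\leq n-2$ does not preserve the shape of $f$. For every such $r$, Theorem~\ref{thm:key} gives
  \[
    n(n-1)\leq6r\leq6(n-2).
  \]
  Hence $n\in\{3,4\}$, both inequalities are equalities, and $r=n-2$. Let $g$ be the twist from Theorem~\ref{thm:key}(iii). Then $P\coloneqq p(g)$ and $Q\coloneqq q(g)$ are homogeneous elements of $\A_n$ of degrees $2(n-2)$ and $3(n-2)$, and
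  \begin{equation}
    \label{eq:PQ}
    4P^3+27Q^2=\kappa(4p^3+27q^2).
  \end{equation}

  We claim that $P=\alpha p$ and $Q=\beta q$ for constants $\alpha,\beta$. For $n=3$ the degrees force this. For $n=4$, the field $D_1$ preserves the shape of $g$, since $r=1$ was excluded above. So $D_1$ annihilates $P^3/\Delta_3(g)$ and $Q^2/\Delta_3(g)$. It also annihilates $\Delta_3(g)=\kappa\Delta_4$, whence $D_1P=D_1Q=0$. Now $P$ is a linear combination of $p$ and $a^2$, and $Q$ is one of $q$, $ap$, and $a^3$. By \eqref{eq:D1}, $D_1$ annihilates $p$ and $q$, and sends $a^2$, $ap$, $a^3$ to the linearly independent polynomials $6ab$, $3bp$, $9a^2b$. The claim follows.

  Now \eqref{eq:PQ} gives $\alpha^3=\beta^2=\kappa\neq0$. With $\mu=\beta/\alpha$ we get $P=\mu^2p$ and $Q=\mu^3q$. So up to translation, $\mu^{-1}g$ is the identity if $n=3$, and is $R$ if $n=4$.
\end{proof}

\section{Maps $\Conf_n\C\to\Conf_4\C$}\label{sec:four}

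For $m=4$ we sort the maps according to the shape of $R\circ f$.

\begin{theorem}
  \label{thm:four}
  Suppose that $f\colon\Conf_n\C\to\Conf_4\C$ has non-constant shape.
  \begin{enumerate}[label=(\roman*)]
  \item If $R\circ f$ has constant shape, then $f$ is affine equivalent to $\Psi_3$ or to $\Psi_3\circ R$.
  \item Otherwise $n=4$ and $f$ is affine equivalent to the identity.
  \end{enumerate}
\end{theorem}

\subsection{The resolvent has constant shape}

\begin{proof}[Proof of Theorem~\ref{thm:four}(i)]
  The hypothesis implies that $p(f)^3=\gamma\Delta_4(f)$ for a constant $\gamma$. It also lets us apply Theorem~\ref{thm:key} to any $r$ provided by Lemma~\ref{lem:little}. Then $\theta^4p(f)$ is a symmetric polynomial of degree $4r$ whose cube is $\gamma G$. It vanishes on $x_1=x_2$, so it is divisible by $\Delta_n$. But $4r\leq4(n-2)<n(n-1)$. Hence this polynomial is zero, and $p(f)\equiv0$.

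  Twist $f$ by a translation so that it is centered, and put $P\coloneqq a(f)/2$ and $Q\coloneqq b(f)/4$. By \eqref{eq:pq},
  \[
    f=z^4+2Pz^2+4Qz-\tfrac13P^2,\qquad q(f)=-\tfrac{16}{27}(4P^3+27Q^2).
  \]
  Since $\Delta_4(f)=-27q(f)^2$ has no zeros, $h\coloneqq z^3+Pz+Q$ is a holomorphic map $\Conf_n\C\to\Conf_3\C$. By \eqref{eq:psi} we have $f=\Psi_3\circ h$. As $\Psi_3$ commutes with $\Aff$, the map $h$ has non-constant shape, and the result follows from Theorem~\ref{thm:three}.
\end{proof}

\subsection{The resolvent has non-constant shape}

Suppose that $n=4$ and that $R\circ f$ is affine equivalent to $R$. Then there is a holomorphic function $u\colon\Conf_4\C\to\C^*$ such that
\begin{equation}
  \label{eq:u}
  p(f)=u^2p,\qquad q(f)=u^3q,\qquad\Delta_4(f)=u^6\Delta_4.
\end{equation}
The following parity argument will let us apply Theorem~\ref{thm:key} with $r=1$.

\begin{lemma}
  \label{lem:parity}
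  If $f\colon\Conf_4\C\to\Conf_4\C$ is holomorphic and $R\circ f$ is affine equivalent to $R$, then $D_1$ does not preserve the shape of $f$.
\end{lemma}

\begin{proof}
  For small $t$, let $X_t$ be the set of roots of $z^4+tz^2+1$. Multiplication by $\sqrt{-1}$ carries $X_t$ to $X_{-t}$. The function $b^2/q$ depends only on shape, so by Lemma~\ref{lem:little},
  \[
    \frac{b(f(X_t))^2}{q(f(X_t))}=\frac{b(f(X_t))^2}{u(X_t)^3\left(\frac83t-\frac2{27}t^3\right)}
  \]
  is an even meromorphic function of $t$. If it were not identically zero, then the right side would have odd order at $t=0$. Hence $b(f(X_t))\equiv0$. Near $X_0$, every point of the hypersurface $\{b=0\}$ has the shape of some such $X_t$. So $b(f)$ vanishes on this hypersurface near $X_0$.

  Suppose that $D_1$ preserves the shape of $f$. Then $b(f)$ also vanishes along the integral curves of $D_1$ through these points. By \eqref{eq:D1} we have $D_1b=4$ at $X_0$, so these curves fill a neighborhood of $X_0$. Hence $b(f)\equiv0$.

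  By \eqref{eq:syzygy} and \eqref{eq:u}, the holomorphic function $\xi\coloneqq2a(f)/(3u)$ now satisfies $\xi^3+p\xi+q=0$. Since $\PConf_4\C$ is connected, $\xi=e_i-\frac13(e_1+e_2+e_3)$ for one fixed $i$. This is impossible, because $\xi$ is symmetric in $x_1,\ldots,x_4$ and $e_i$ is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}(ii)]
  Apply Theorem~\ref{thm:three} to $R\circ f$, so that $n\in\{3,4\}$.

  If $n=3$, then $R\circ f$ is affine equivalent to the identity, and Lemma~\ref{lem:parity} applies to $f\circ R$. But $D_1$ preserves the shape of $R$, and hence that of $f\circ R$ by Lemma~\ref{lem:little}. This is a contradiction.

  So $n=4$ and $R\circ f$ is affine equivalent to $R$. Then $D_1$ preserves the shape of $R\circ f$, but by Lemma~\ref{lem:parity} it does not preserve that of $f$. Theorem~\ref{thm:key} thus applies with $r=1$, and equality holds in part (ii) of it. After replacing $f$ by the twist $\theta f$, we have
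  \[
    a(f)=\alpha a,\qquad b(f)=\beta b,\qquad\Delta_4(f)=\kappa\Delta_4
  \]
  for constants $\alpha,\beta,\kappa$, since $a$ and $b$ span the parts of $\A_4$ of degrees $2$ and $3$. The function $u$ in \eqref{eq:u} for this new $f$ satisfies $u^6=\kappa$, so it is constant. Multiplying $f$ by a constant, we may assume that $u=1$.

  Now compose \eqref{eq:syzygy} with $f$, and use \eqref{eq:syzygy} again to eliminate $b^2$:
  \[
    \beta^2\left(q+\tfrac23ap+\tfrac8{27}a^3\right)=q+\tfrac23\alpha ap+\tfrac8{27}\alpha^3a^3.
  \]
  As $q$, $ap$, and $a^3$ are linearly independent, $\beta=\pm1$ and $\alpha=1$. Since $p(f)=p$, it follows from \eqref{eq:pq} that $c(f)=c$. Therefore $f(x)$ is a translate of $\beta x$, and $f$ is affine equivalent to the identity.
\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A map of constant shape is affine equivalent to a root map by Lemma~\ref{lem:root}. The maps of non-constant shape are listed in Theorem~\ref{thm:three} for $m=3$, and in Theorem~\ref{thm:four} for $m=4$.
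\end{proof}

\begin{thebibliography}{DHMS26}

\bibitem[CS23]{CS23}
L.~Chen and N.~Salter, \emph{Holomorphic maps between configuration spaces of Riemann surfaces}, arXiv:2301.08333 (2023).

\bibitem[Dav65]{Dav65}
H.~Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965), 86--87.

\bibitem[DHMS26]{DHMS26}
R.~De Pool, P.~Huxford, D.~Minahan, and J.~Schillewaert, \emph{Rigidity of maps between configuration spaces}, arXiv:2607.05826 (2026).

\bibitem[Far23]{Far23}
B.~Farb, \emph{Rigidity of moduli spaces and algebro-geometric constructions}, arXiv:2302.06369 (2023).

\bibitem[HS23]{HS23}
P.~Huxford and J.~Schillewaert, \emph{Braid groups, elliptic curves, and resolving the quartic}, arXiv:2309.12999 (2023).

\bibitem[Lin04]{Lin04}
V.~Lin, \emph{Configuration spaces of $\C$ and $\mathbb{CP}^1$: some analytic properties}, arXiv:math/0403120 (2004).

\bibitem[Mas84]{Mas84}
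R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. \textbf{96}, Cambridge University Press, 1984.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Sil09]{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics \textbf{106}, Springer, 2009.

\bibitem[Sto81]{Sto81}
W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981), 349--370.

\end{thebibliography}

\end{document}
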